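\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hmargin=2.25cm,vmargin=2.75cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\Hal}{\mathscr H_\alpha}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\dom}{\mathscr D}
\newcommand{\tO}{\widetilde O}
\newcommand{\en}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
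\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}

\title{Cantilevered Extensible Beams and Plates in Axial Flow:\\ A Sharp Attractor Criterion and Flutter of Arbitrarily Large Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study an extensible cantilever loaded by a piston-theoretic flow, with rotational inertia $\al\ge0$, structural damping $k_0\ge0$ and aerodynamic coefficient $\beta\ge0$. Howell, Toundykov and Webster obtained a compact global attractor when $\al>0$ and $k_0>0$. We prove that one exists \emph{if and only if} either $k_0>0$, or $\al=0$ and $\beta>0$. Whenever it exists, it has finite fractal dimension and its trajectories are analytic in time. For $k_0>0$ the bounds are uniform, and the attractors upper semicontinuous, as $\al\searrow0$. These results also hold for partially free Berger plates on Lipschitz domains.

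For the beam with $\al>0$ and aerodynamic damping alone, dissipativity can fail even along individual trajectories. For almost every flow speed above an explicit threshold, we construct periodic solutions of arbitrarily large energy.

\medskip\noindent{\bf Key terms}: Krieger beam, Berger plate, free boundary condition, global attractor, periodic solution
\end{abstract}

\section{Introduction}
A cantilever in an axial flow can extract energy from the flow and begin to flutter. One expects a nonlinear restoring force to confine the resulting motion to a compact, finite-dimensional set. Howell, Toundykov and Webster \cite{HTW} examined this for an extensible beam, whose nonlinearity also enters the boundary condition at the free end. Their attractor theorem needs rotational inertia, to control the velocity of the tip, and structural damping of matching strength. Their simulations suggested that trajectories obey a common ultimate bound without either assumption.

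\emph{We determine exactly which of these assumptions are needed.} Rotational inertia can be removed, and the damping supplied by the flow is then sufficient. If rotational inertia is kept, structural damping cannot be removed.

\subsection{The model}
The beam of \cite{HTW} is governed by
\begin{equation}\label{beam}
\begin{cases}
(1-\al\partial_x^2)(w_{tt}+k_0w_t)+D\partial_x^4w+(b_1-b_2\|w_x\|^2)w_{xx}=p_0-\beta(w_t+Uw_x),\\
w=w_x=0\quad\text{at }x=0,\\
w_{xx}=0,\quad -\al\partial_x(w_{tt}+k_0w_t)+D\partial_x^3w+(b_1-b_2\|w_x\|^2)w_x=0\quad\text{at }x=L.
\end{cases}
\end{equation}
Here $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2$. We fix $D,b_2>0$, $b_1\in\mathbb R$ and a static pressure $p_0\in L^2$. The parameters $\al,k_0,\beta$ and the flow speed $U$ are nonnegative.

We treat beams and plates together. For the beam, $\Omega=(0,L)$ and $\Gamma_0=\{0\}$. For a plate, $\Omega\subset\mathbb R^2$ is a bounded connected Lipschitz domain, $x$ is the first coordinate, and $\Gamma_0\ne\emptyset$ is relatively open in $\partial\Omega$. The structure is clamped on $\Gamma_0$ and free elsewhere. The two parts of the boundary may meet, as they do for a rectangular cantilever.

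\subsection{Spaces and solutions}
Let $H^2_*=\{v\in H^2(\Omega):v=0,\ \nabla v=0\text{ on }\Gamma_0\}$. For a Poisson ratio $\nu\in[0,1)$, set
\begin{gather*}
a(u,v)=D\int_\Omega\big[\nu\Delta u\Delta v+(1-\nu)\nabla^2u:\nabla^2v\big],\qquad B(u,v)=(\nabla u,\nabla v),\\
(u,v)_\al=(u,v)+\al B(u,v),\qquad \cD(u,v)=k_0(u,v)_\al+\beta(u,v).
\end{gather*}
The form $a$ is an equivalent inner product on $H^2_*$. Let $L_\al$ be the completion of $H^2_*$ in $\|\cdot\|_\al$. The state space is $\Hal=H^2_*\times L_\al$. The norm of a state and its energy are given by
\[
\en u(t)^2=a(u,u)+\|u_t\|_\al^2,\qquad
\cE(t)=\tfrac12\en w(t)^2+\tfrac{b_2}4\|\nabla w\|^4-\tfrac{b_1}2\|\nabla w\|^2 .
\]
For an interval $I$, let $\cX(I)=L^\infty(I;H^2_*)\cap W^{1,\infty}(I;L_\al)$, with norm $\|u\|_I=\operatorname{ess\,sup}_I\en u$. For $\phi\in H^2_*$, put
\begin{align*}
(\cL z)(\phi)&=\tfrac d{dt}(z_t,\phi)_\al+\cD(z_t,\phi)+a(z,\phi)-b_1B(z,\phi)+\beta U(z_x,\phi),\\
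\cN(u,v,y)(\phi)&=b_2B(u,v)B(y,\phi).
\end{align*}
\begin{definition}[Weak solution]
A weak solution is a function $w$ that belongs to $\cX(I)$ on compact time intervals and satisfies
\begin{equation}\label{weak}
\cL w+\cN(w,w,w)=p_0
\end{equation}
against every $\phi\in H^2_*$, in the sense of distributions in time.
\end{definition}
For the beam this is the variational form of \eqref{beam}. The equation makes $(w,w_t)$ weakly continuous in $\Hal$, so initial data are meaningful.

\section{Main results}
The following preliminary statement provides a dynamical system for all values of the parameters.

\begin{proposition}\label{wp}
Each initial state in $\Hal$ gives a unique weak solution on $[0,\infty)$. The pair $(w,w_t)$ is continuous in $\Hal$, and
\begin{equation}\label{ei}
\cE(t)+\int_0^t\cD(w_t,w_t)=\cE(0)+\int_0^t(p_0-\beta Uw_x,w_t).
\end{equation}
The solution operators $\cS(t)$ are Lipschitz on bounded sets, uniformly for bounded $t$.
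\end{proposition}

\begin{theorem}[Sharp criterion]\label{crit}
For the beam and for the plate, and for every $U\ge0$, the following are equivalent:
\begin{enumerate}
\item[(i)] either $k_0>0$, or $\al=0$ and $\beta>0$;
\item[(ii)] $(\Hal,\cS(t))$ has a compact global attractor $\mathbf A$;
\item[(iii)] $(\Hal,\cS(t))$ has a bounded absorbing set.
\end{enumerate}
\end{theorem}

For $M,\delta>0$, let $\Sigma(M,\delta)$ be the set of $(\al,k_0,\beta,U)\in[0,M]^4$ for which either $k_0\ge\delta$, or $\al=0$ and $k_0+\beta\ge\delta$. These sets exhaust case (i), and on them
\begin{equation}\label{coer}
\cD(v,v)\ge\delta\|v\|_\al^2 .
\end{equation}

\begin{theorem}[Properties of the attractor]\label{struct}
There is a constant $C$ such that, for all parameters in $\Sigma(M,\delta)$:
\begin{enumerate}
\item[(a)] the fractal dimension of $\mathbf A$ in $\Hal$ is at most $C$;
\item[(b)] every trajectory in $\mathbf A$ satisfies $\sup_{t\in\mathbb R}\|\partial_t^nw(t)\|_{H^2}\le C^{n+1}n!$ for all $n\ge0$;
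\item[(c)] for the beam, $\mathbf A$ lies in the ball of radius $C$ of $H^4\times H^4$.
\end{enumerate}
Moreover, $\mathbf A$ is upper semicontinuous in $H^2\times H^2$ with respect to the parameters in $\Sigma(M,\delta)$. This includes the limit $\al\searrow0$ with $k_0>0$ fixed.
\end{theorem}

The absence of an absorbing set might mean only that high frequencies decay slowly. The last theorem shows that large motions can in fact persist forever.

\begin{theorem}[Flutter of arbitrarily large energy]\label{large}
Consider \eqref{beam} with $\al,\beta>0$, $k_0=0$ and $p_0=0$. Put
\[
F(v)=\frac\pi2\big(v+\tanh v+v\sech^2v\big),\qquad U_*=\frac{\sqrt D}{L}\,F\Big(\frac L{\sqrt\al}\Big).
\]
For almost every $U>U_*$ there is a sequence of nonstationary time-periodic solutions $w^n$ such that
\[
\min_{t}\|w^n_x(t)\|\to\infty .
\]
In particular, no bounded subset of $\Hal$ attracts every individual trajectory.
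\end{theorem}

\begin{remark}
Many simulations in \cite[Section 6]{HTW} are in this regime, with $D=L=1$. The ultimate bound observed there appeared to be independent of the initial data. Theorem \ref{large} shows that this is false in general. For $\al=1$ and $\al=10^{-3}$ we have $U_*\approx3.43$ and $U_*\approx51.2$, well below the linear flutter speeds $22.09$ and $129.68$ computed there.
\end{remark}

\begin{remark}
Theorem \ref{crit} covers all parameters, but Theorem \ref{large} does not. We do not claim that $U_*$ is optimal, and we do not treat the exceptional null set of speeds. We also leave open whether each single trajectory is bounded when $\al>0$ and $k_0=0$.
\end{remark}

\section{Earlier Work and Its Relation to This Paper}
\subsection{Extensible beams and plates}
For clamped or hinged structures, the nonlinearity is locally Lipschitz from the displacement space into $L^2$. The quasi-stability theory of Chueshov and Lasiecka \cite{CL} then gives smooth finite-dimensional attractors; see \cite{HLW} for piston-theoretic loads. Niimura \cite{Ni} studied vanishing rotational inertia under hinged conditions. Bonheure, Gazzola, Lasiecka and Webster \cite{BGLW} obtained attractors for a hinged-free plate. There the stretching acts along the free edges and stays out of the boundary conditions.

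\subsection{Structures with a free end}
Attractors for extensible beams with boundary dissipation appear in \cite{MNP} and, with memory, in \cite{LNY}. Without boundary dissipation, \cite[Theorem 2.3]{HTW} gives a compact attractor for $\al,k_0>0$. For $\al=0$ that paper proves existence of weak solutions and conjectures an absorbing set. The later account \cite{HHWW} states that the rotational attractor has finite dimension, while for $\al=0$ it records only a formal global bound. Geredeli and Webster \cite{GW} proved well-posedness for a partially free Berger plate with strongly nonlinear boundary damping. They also suggested studying plates under the nonlinear boundary condition used here.

\subsection{New ingredients}
For $\al=0$ the obstacle is the term $B(u,z_t)$, which has no pointwise meaning. We show that it is the derivative of a function that is $3/4$-H\"older in time, so it can be handled by Young's integral \cite{Y}. This gives a quasi-stability estimate, in the sense of \cite{CL}, with constants independent of $\al$. The covering argument that follows is standard \cite{CL,MP}. Time analyticity on attractors of semilinear problems was studied in \cite{HR}.

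Theorem \ref{large} is proved by a Lyapunov--Schmidt reduction. Large tension locks two adjacent high modes to one frequency, a quarter period apart, and the flow does net work on this motion. Its higher harmonics produce small divisors, against which the damping is very weak. We control them by a Wronskian identity, suggested by the integrable Garnier system $u''+Au+|u|^2u=0$ \cite{G}.

\section{Energy Identities and Well-posedness}
In this section $I$ is a compact interval of length at most $1$, and $|\cdot|_\gamma$ is the norm of $C^\gamma(I)$. Constants are uniform for $\al,k_0,\beta,U\le M$.

\subsection{The nonlinear term}
\begin{lemma}\label{holder}
For $u,v\in\cX(I)$,
\begin{equation}\label{hb}
|B(u,v)|_{3/4}\le C\|u\|_I\|v\|_I,\qquad |B(u,v)|_{1/2}\le C\|u\|_I\|v\|_I^{3/4}\sup_I\|v\|^{1/4}.
\end{equation}
The function $Q_{u,v}$ defined in \eqref{Q} below satisfies $|Q_{u,v}|_{3/4}\le C\|u\|_I\|v\|_I$ and $Q_{v,v}=\frac12B(v,v)$. If $v_t\in L^\infty(I;H^2_*)$, it is Lipschitz and $Q_{u,v}'=B(u,v_t)$.
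\end{lemma}
\begin{proof}
We have $\|v\|^2_{L^2(\partial\Omega)}\le C\|v\|\|v\|_{H^1}$ and $\|v\|_{H^1}^2\le C\|v\|\|v\|_{H^2}$. Green's formula therefore gives
\begin{equation}\label{green}
|B(u,v)|\le C\|u\|_{H^2}\|v\|_{H^2}^{1/4}\|v\|^{3/4}.
\end{equation}
Applied to time increments, this yields the first bound in \eqref{hb}. The second follows from $|f|_{1/2}\le C|f|_{3/4}^{2/3}\sup|f|^{1/3}$ and \eqref{green}.

Let $\Lambda$ be the positive self-adjoint operator in $L^2$ with domain $H^2_*$ and $\|\Lambda v\|^2=a(v,v)$. By interpolation, $\|\nabla v\|\le C\|\Lambda^{1/2}v\|$. Define
\[
P(u,v)=\int_0^\infty B(\Lambda e^{-s\Lambda}u,e^{-s\Lambda}v)\,ds .
\]
Since $\int_0^\infty\|\Lambda^{1/2}e^{-s\Lambda}v\|^2ds=\frac12\|v\|^2$, we have $|P(u,v)|\le C\|u\|_{H^2}\|v\|$. Differentiating $B(e^{-s\Lambda}u,e^{-s\Lambda}v)$ in $s$ shows that $B(u,v)=P(u,v)+P(v,u)$ on $H^2_*$. With $t_0=\min I$, put
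\begin{equation}\label{Q}
Q_{u,v}(t)=P(v(t),u(t))+\int_{t_0}^t\big[P(u,v_t)-P(v,u_t)\big].
\end{equation}
The two identities follow directly, and the integral is Lipschitz. Writing $h=v(t)-v(s)$, the increment of the first term is
\[
P(v(t),u(t)-u(s))-P(u(s),h)+B(u(s),h).
\]
By \eqref{green}, this is at most $C\|u\|_I\|v\|_I|t-s|^{3/4}$ in modulus.
\end{proof}

\begin{lemma}\label{ident}
Let $z,u^i,v^i,y^i\in\cX(I)$ and $p\in L^2(\Omega)$ satisfy $\cL z+\sum_i\cN(u^i,v^i,y^i)=p$, the sum being finite. Then $(z,z_t)\in C(I;\Hal)$, and for $s,t\in I$,
\begin{equation}\label{lei}
\tfrac12\big[\en z^2-b_1B(z,z)\big]_s^t+\int_s^t\cD(z_t,z_t)
=\int_s^t(p-\beta Uz_x,z_t)-b_2\sum_i\int_s^tB(u^i,v^i)\,dQ_{y^i,z}.
\end{equation}
The equation may also be tested with $z$.
\end{lemma}
\begin{proof}
Let $z^n$ be the projection of $z$ onto the first $n$ eigenfunctions of $a$ relative to $(\cdot,\cdot)_\al$. This projection is orthogonal for both forms. The equation gives $z^n\in W^{2,\infty}(I;H^2_*)$, so we may test with $z^n_t$. The terms containing $B$ then involve $B(y,z^n_t)\,dt=dQ_{y,z^n}$, with $y=z$ or $y=y^i$.

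By \eqref{Q}, $Q_{y,z^n}\to Q_{y,z}$ pointwise. The sequence is bounded in $C^{3/4}$, so it converges in $C^{1/2}$. Young's estimate \eqref{young} allows passage to the limit in these terms. Dominated convergence handles the others, and also justifies the test function $z$. Finally, \eqref{lei} shows that $\en z$ is continuous, which upgrades weak continuity to strong continuity.
\end{proof}

\subsection{Differences of trajectories}
\begin{proposition}\label{lin}
Let $I=[s,t]$. Suppose that functions in $\cX(I)$ satisfy
\begin{equation}\label{lineq}
\cL z+\cN(z,u_1,u_2)+\cN(u_3,u_4,z)=\sum_i\cN(u^i,v^i,y^i),
\end{equation}
with $\|u_1\|_I,\dots,\|u_4\|_I\le R$. Put $\Xi=\sup_I\|z\|+\sum_i\|u^i\|_I\|v^i\|_I\|y^i\|_I$. Then
\begin{equation}\label{lip}
\|z\|_I\le2\en z(s)+C_R\,\Xi .
\end{equation}
If \eqref{coer} holds and $t=s+1$, then for some $\rho=\rho(\delta)<1$,
\begin{equation}\label{qs}
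\en z(s+1)\le\rho\en z(s)+C_{R,\delta}\,\Xi .
\end{equation}
\end{proposition}
\begin{proof}
Write $\mathcal R$ for any quantity bounded by $\eta\|z\|_I^2+C_\eta\Xi^2$ for every $\eta>0$. By Lemma \ref{holder} and \eqref{young}, on any subinterval of $I$,
\[
\Big|\int B(z,u_1)\,dQ_{u_2,z}\Big|+\Big|\int B(u_3,u_4)\,dB(z,z)\Big|\le CR^2\|z\|_I^{7/4}\sup_I\|z\|^{1/4}=\mathcal R .
\]
The right side of \eqref{lineq} contributes at most $C\Xi\|z\|_I$ to \eqref{lei}. The terms with $b_1$ and $\beta U$ are bounded by $C\|z\|_I\sup_I\|z\|_{H^1}=\mathcal R$. Hence, for $s\le s'\le t'\le t$,
\begin{equation}\label{er}
\en z(t')^2+2\int_{s'}^{t'}\cD(z_t,z_t)\le\en z(s')^2+\mathcal R .
\end{equation}
This proves \eqref{lip}.

Now let $t=s+1$. Testing with $z$ gives $\int_Ia(z,z)\le\int_I\|z_t\|_\al^2+\mathcal R$, because all other terms are bounded by $C_R(\|z\|_I+\Xi)\sup_I\|z\|_{H^1}$. Using \eqref{er} twice, together with \eqref{coer}, we get
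\[
\en z(t)^2\le\int_I\en z^2+\mathcal R\le2\int_I\|z_t\|_\al^2+\mathcal R\le\delta^{-1}\big(\en z(s)^2-\en z(t)^2\big)+\mathcal R .
\]
Thus $(1+\delta)\en z(t)^2\le\en z(s)^2+\mathcal R$. Insert \eqref{lip} and take $\eta$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wp}]
Existence follows as in \cite{HTW}. Galerkin approximations satisfy \eqref{ei}, so Gr\"onwall's inequality bounds them in $\cX([0,T])$. A subsequence converges weakly-$*$ in that space and strongly in $C([0,T];H^1)$. This suffices to pass to the limit in $\cN$.

For any weak solution, Lemma \ref{ident} gives continuity and \eqref{ei}, since $\int f\,df=[f^2/2]$ for $f=B(w,w)\in C^{3/4}$. The difference $z=w-\tilde w$ of two weak solutions satisfies
\begin{equation}\label{diff}
\cL z+\cN(z,w+\tilde w,\tilde w)+\cN(w,w,z)=0 .
\end{equation}
Here $\Xi=\sup_I\|z\|\le C\en z(s)+(t-s)\|z\|_I$. So \eqref{lip} gives $\|z\|_I\le C\en z(s)$ on short intervals. Iteration proves uniqueness and Lipschitz dependence.
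\end{proof}

\section{Long-time Behavior}
In the first three subsections the parameters lie in $\Sigma(M,\delta)$, and all constants are uniform over that set.

\subsection{Absorbing set}
Put $g=p_0-\beta Uw_x$, $\overline E=\frac12\en w^2+\frac{b_2}4\|\nabla w\|^4$ and $\Psi=\cE+\frac\delta4(w_t,w)_\al$. Lemma \ref{ident} gives
\[
\Psi'=-\cD(w_t,w_t)+(g,w_t)+\tfrac\delta4\big[\|w_t\|_\al^2-\cD(w_t,w)-a(w,w)-b_2\|\nabla w\|^4+b_1\|\nabla w\|^2+(g,w)\big].
\]
By Poincar\'e's inequality, the terms without a definite sign total at most $\frac\delta4\|w_t\|_\al^2+C(1+\|\nabla w\|^2)$. The quartic term absorbs $C\|\nabla w\|^2$ up to a constant, so $\Psi'\le-c\overline E+C$. Likewise $\frac12\overline E-C\le\Psi\le2\overline E+C$. Hence $\Psi'\le-c_1\Psi+C_1$, and $\mathbf B=\{\Psi\le1+C_1/c_1\}$ is bounded, forward invariant and absorbing.

\subsection{Compactness and dimension}
Let $Y\subset\mathbf B$ have diameter at most $r$. On $[0,1]$, differences of trajectories starting in $Y$, divided by $r$, lie in a fixed bounded subset of $L^\infty(0,1;H^2)\cap W^{1,\infty}(0,1;L^2)$. That subset is precompact in $C([0,1];L^2)$. We can therefore split $Y$ into $N$ pieces, on each of which the last term of \eqref{qs}, applied to \eqref{diff}, is at most $(1-\rho)r/2$. The number $N$ is independent of $Y$, $r$ and the parameters.

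Thus $\cS(1)Y$ is a union of $N$ sets of diameter at most $\rho_1r$, where $\rho_1=(1+\rho)/2$. By induction, $\cS(n)\mathbf B$ is a union of $N^n$ sets of diameter at most $C\rho_1^n$. Since $\cS(t)\mathbf B\subset\cS(n)\mathbf B$ for $t\ge n$, the system is asymptotically compact. It therefore has a compact global attractor $\mathbf A$ (see the Appendix). As $\mathbf A\subset\cS(n)\mathbf B$ for all $n$, its dimension is at most $\log N/\log(1/\rho_1)$. This proves (i)$\Rightarrow$(ii) in Theorem \ref{crit}, and Theorem \ref{struct}(a).

\subsection{Regularity and dependence on parameters}
Suppose \eqref{lineq} holds on $\mathbb R$, with all functions in $\cX(\mathbb R)$. Taking the supremum over $s$ in \eqref{qs} gives
\begin{equation}\label{whole}
\|z\|_{\mathbb R}\le C\Big(\sup_{\mathbb R}\|z\|+\sum_i\|u^i\|_{\mathbb R}\|v^i\|_{\mathbb R}\|y^i\|_{\mathbb R}\Big).
\end{equation}
Let $w$ be a full trajectory in $\mathbf A$, and write $w^{(j)}=\partial_t^jw$. Assume that $w^{(j)}\in\cX(\mathbb R)$ for $j\le n$, which is true for $n=0$. Differentiate \eqref{weak} $n$ times and subtract the result from its translate by $h$.

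Then $z=w^{(n)}(\cdot+h)-w^{(n)}$ solves an equation of the form \eqref{lineq}, where $u_1,\dots,u_4$ are sums of translates of $w$. Each term on the right contains an increment of some $w^{(j)}$ with $j<n$, and this increment is $O(h)$ in $\cX(\mathbb R)$. Also $\sup\|z\|\le|h|\,\|w^{(n)}\|_{\mathbb R}$. So \eqref{whole} gives $\|z\|_{\mathbb R}=O(h)$, and $w^{(n+1)}\in\cX(\mathbb R)$.

Now apply \eqref{whole} to $z=w^{(n)}$, $n\ge1$, with $u_1=2w$ and $u_2=u_3=u_4=w$. The numbers $c_n=\|w^{(n)}\|_{\mathbb R}/n!$ satisfy $c_0\le C$ and
\[
c_n\le C\Big(c_{n-1}+\sum_{i+j+k=n,\ i,j,k<n}c_ic_jc_k\Big),
\]
with $C$ independent of $n$. For $C'$ large, induction bounds $c_n$ by the $n$th Taylor coefficient of the solution of $y=C'(s+sy+y^2+y^3)$, $y(0)=0$. This solution is analytic near $s=0$ by the implicit function theorem. This proves (b). For the beam, \eqref{beam} and its time derivative now bound $\partial_x^4w$ and $\partial_x^4w_t$ in $L^2$, which proves (c).

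By (b) and \eqref{weak}, both $w(t)$ and $w_t(t)$ belong to
\[
\{v\in H^2_*:\ |a(v,\phi)|\le C\|\phi\|_{H^1}\text{ for all }\phi\in H^2_*\},
\]
a compact subset of $H^2_*$. Take a convergent sequence of parameters in $\Sigma(M,\delta)$, and a full trajectory in each corresponding attractor. By Arzel\`a--Ascoli, a subsequence converges in $C^1_{\rm loc}(\mathbb R;H^2_*)$. Its limit is a bounded full trajectory of the limiting system, so it lies in the limiting attractor. This is upper semicontinuity, and Theorem \ref{struct} is proved.

\subsection{Necessity of the damping condition}
A bounded neighborhood of a global attractor is absorbing, so (ii) implies (iii). Suppose that (i) fails. Then $k_0=0$, and either $\beta=0$ or $\al>0$.

Let $(e_n)$ be orthonormal in $L_\al$, and let $w^n$ have initial state $(0,Re_n)$. Let $w$ have zero initial state. By the compactness used for existence, and by uniqueness, $w^n\to w$ in $C([0,T];H^1)$. The equation then gives $w^n_t(t)\rightharpoonup w_t(t)$ in $L_\al$ for each $t$. If $\al>0$, this convergence is strong in $L^2$. In either case both integrals in \eqref{ei} converge, and so
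\[
\en{w^n}(T)^2\longrightarrow R^2+\en w(T)^2 .
\]
Hence $\sup_{\|y\|\le R}\|\cS(T)y\|_{\Hal}\ge R$ for all $R$ and $T$. This excludes (iii) and completes the proof of Theorem \ref{crit}.

\section{Post-flutter Regimes without Structural Damping}
This section proves Theorem \ref{large}. Rescaling $x$, $t$ and $w$, we take $D=L=b_2=1$. This replaces $\al$ by $\al/L^2$ and $U$ by $UL/\sqrt D$. Functions may now be complex, and $(\cdot,\cdot)$ is linear in its first argument.

\subsection{Equations for the harmonics}
Let $Vu=\int_0^xu$ and $T=V^*V$. Let $K=-\partial_x^2$, with boundary conditions $u(0)=u'(1)=0$. Note that $VV^*=K^{-1}$. Take a large $\ka\in2\pi\mathbb N$, and put
\[
\eps=1/\ka,\qquad \ell=(\log\ka)^3 .
\]
Constants in $\lesssim$ and $O(\cdot)$ are independent of $\ka$ and of all indices. We write $\tO(\eps^k)$ for $O(\eps^k\ell^C)$. For functions, these symbols refer to the $L^2$ norm unless stated otherwise.

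With $w=\ka Vu$, equation \eqref{weak} becomes
\[
(\al+T)u_{tt}+\beta Tu_t+Ku+mu+\beta UV^*u=0,\qquad m=\ka^2\|u\|^2-b_1 .
\]
From now on $j,k,n$ are odd integers and $l$ is even. We look for
\[
u=\sum_j\Phi_je^{ij\om t},\qquad m=\al\om^2-\lam+\sum_l\mu_le^{il\om t},
\]
where $\Phi_{-j}=\overline{\Phi_j}\in\dom(K)$, $\mu_{-l}=\overline{\mu_l}$, $\mu_0=0$ and $\mu_{\pm2}=\sigma\in\mathbb R$. Define
\[
Z(\tau,\xi)=K-\xi^2-(\tau^2-i\beta\tau)T+\beta UV^*,\qquad \xi_j=\sqrt{\lam+\al(j^2-1)\om^2},\qquad Z_j=Z(j\om,\xi_j).
\]
Put $G_{jk}=(\Phi_j,\Phi_k)$ and $N_l=\sum_{j-k=l}G_{jk}$. The equations to be solved are
\begin{gather}
Z_j\Phi_j+\sum_k\mu_{j-k}\Phi_k=0,\label{harm}\\
\mu_l=\ka^2N_l\quad(l\ne0),\qquad \al\om^2-\lam=\ka^2N_0-b_1.\label{tens}
\end{gather}

\subsection{Linear preliminaries}
\begin{lemma}\label{ode}
Let $\xi$ be large, with $\tau/\xi$ in a fixed compact subset of $(0,\infty)$. For $u\in\dom(K)$, put $g=Z(\tau,\xi)u$, $\zeta=u'(0)/\xi$ and $e=\|u\|+\|g\|$. Then
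\begin{align}
\|u-\zeta\sin\xi x\|+|\zeta\cos\xi|&\lesssim\xi^{-1}e,\label{oa}\\
\|Vu\|&\lesssim\xi^{-1}\|u\|+\xi^{-2}\|g\|,\label{ob}\\
\im(g,u)&\ge c\,\xi^{-1}\|u\|^2-C\xi^{-3}\|g\|^2,\qquad c>0.\label{oc}
\end{align}
The first two estimates also hold for $\beta=0$.
\end{lemma}
\begin{proof}
Let $y=Vu$ and $h=V^*[(\tau^2-i\beta\tau)y-\beta Uu]$. Then $-u''-\xi^2u=g+h$, so
\[
u=\zeta\sin\xi x+r,\qquad r(x)=-\xi^{-1}\int_0^x\sin\xi(x-s)\,(g+h)(s)\,ds .
\]
Integrating the term with $h$ by parts gives
\begin{equation}\label{rem}
\xi\|r\|_\infty+\|r'\|_\infty\lesssim\|g\|+\xi^{-1}\|h\|_{H^1}\lesssim e+\xi\|y\| .
\end{equation}
In particular $|\zeta|\lesssim\|u\|+\xi^{-1}e+\|y\|$. Applying $V$ to the equation gives
\begin{equation}\label{int}
(\xi^2+\tau^2K^{-1})y=\zeta\xi(1-\cos\xi x)-r'-Vg+\beta K^{-1}(i\tau y+Uu).
\end{equation}
Since $K^{-1}\ge0$, we get $\xi^2\|y\|\lesssim\xi\|u\|+\|g\|+\xi\|y\|$, which proves \eqref{ob}. Then \eqref{rem} and $u'(1)=0$ prove \eqref{oa}.

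Identity \eqref{int} now gives $y=\zeta y_0+O(\xi^{-2}e)$, where $y_0=\xi(\xi^2+\tau^2K^{-1})^{-1}(1-\cos\xi x)$ is real and $\|y_0\|\asymp\xi^{-1}$. Hence
\[
\tau\|y\|^2\ge c\,\xi^{-1}|\zeta|^2-C\xi^{-3}e^2,\qquad |\im(u,y)|\lesssim\xi^{-2}|\zeta|e+\xi^{-3}e^2 .
\]
Estimate \eqref{oc} follows from these bounds, \eqref{oa} and the identity
\begin{equation}\label{imag}
\im(g,u)=\beta\tau\|Vu\|^2+\beta U\im(u,Vu).
\end{equation}
\end{proof}

Fix a compact interval $\cV\subset(\al^{-1/2},\infty)$. For $\om=\ka v$ with $v\in\cV$, let $H=K-\om^2T$.

\begin{lemma}\label{modes}
The self-adjoint operator $H$ has simple eigenvalues $\lam_\pm=\ka^2\pm\pi\ka+O(1)$, with real unit eigenfunctions $X_\pm$ depending continuously on $v$. Let $W(x)=\cosh(v(1-x))/\cosh v$ and $\Delta=(X_-,VX_+)-(X_+,VX_-)$. Then
\begin{equation}\label{asy}
\ka^2\|VX_\pm\|^2=1+2\|W\|^2+O(\eps),\qquad \ka\Delta=4/\pi+O(\eps),\qquad V^*X_\pm=O(\eps),
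\end{equation}
and
\[
F_\ka(v):=\om\big(\|VX_-\|^2+\|VX_+\|^2\big)/\Delta\longrightarrow F(v)\quad\text{in }C^1(\cV).
\]
Let $R_\pm$ be the inverse of $H-\lam_\pm$ on $X_\pm^\perp$, extended by zero on $X_\pm$. Then
\begin{equation}\label{res}
\|R_\pm\|\lesssim\eps,\qquad \|VR_\pm\|=\|R_\pm V^*\|\lesssim\eps^2 .
\end{equation}
\end{lemma}
\begin{proof}
For $y=VX$, the equation $HX=\lam X$ reads $y''''+\lam y''=\om^2y$, with $y=y'=0$ at $0$ and $y''=y'''+\lam y'=0$ at $1$. Write $\lam=p^2-q^2$, $\om=pq$ and $r=q/p$. The function
\[
y=\cosh qx-\cos px-S(\sinh qx-r\sin px),\qquad S=\frac{\sinh q-r\sin p}{\cosh q+r^2\cos p},
\]
satisfies all these conditions provided that
\[
\cos p=rS\sin p+r^2(S\sinh q-\cosh q).
\]
Put $p=\ka+\eta$, so that $q=v/(1+\eps\eta)$ and $r=\eps v/(1+\eps\eta)^2$. Since $\ka\in2\pi\mathbb N$, the last equation is holomorphic in $(\eta,v,\eps)$ and reduces to $\cos\eta=0$ at $\eps=0$. The implicit function theorem gives roots $\eta_\pm=\pm\pi/2+O(\eps)$. After normalizing by $\int X_\pm^2=1$, we obtain, uniformly in $x$,
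\[
X_\pm=\sqrt2\sin(\ka\pm\tfrac\pi2)x+O(\eps),\qquad \ka VX_\pm=\sqrt2\big(W-\cos(\ka\pm\tfrac\pi2)x\big)+O(\eps).
\]
These give \eqref{asy}, because $\int_0^1\sin\pi x\,dx=2/\pi$ and $V^*X=(VX)(1)-VX$. Hence $F_\ka\to\frac\pi2v(1+2\int W^2)=F$. All these expansions hold on a fixed complex neighborhood of $\cV$, with bilinear integrals in place of inner products. Cauchy's estimate gives convergence in $C^1$.

Finally, apply \eqref{oa} with $\beta=0$ and $\xi^2=\lam_\pm$ to a function $u\perp X_\pm$. Orthogonality gives $|\zeta|\lesssim\eps e$, so $\|u\|\lesssim\eps\|g\|$. Together with \eqref{ob}, this proves simplicity and \eqref{res}.
\end{proof}

\paragraph{Choice of $\ka$.}
Since $\cosh^2v\ge2v$, we have $F'=\frac\pi2[1+2\sech^2v\,(1-v\tanh v)]>0$. For $U$ in the interior of $F(\cV)$ and large $\ka$, let $v_\ka\in\cV$ solve $F_\ka(v_\ka)=U$. We require
\begin{equation}\label{nonres}
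\Big|\cos\Big(\ka\sqrt{1+\al(j^2-1)v_\ka^2}\Big)\Big|\ge2\ell^{-2}\qquad(3\le j\le\ell).
\end{equation}
The derivative of this phase with respect to $v_\ka$ is comparable to $j\ka$. So each $j$ excludes a subset of $\cV$ of measure $O(\ell^{-2})$. The $F_\ka$ are uniformly Lipschitz, so the speeds excluded at a given $\ka$ have measure $O(1/\ell)\to0$. The speeds excluded at all large $\ka$ therefore form a null set.

Exhausting $(\al^{-1/2},\infty)$ by intervals $\cV$, we see that almost every $U>U_*$ satisfies \eqref{nonres} for infinitely many $\ka$. Fix such a $U$ and such a large $\ka$.

\subsection{The higher harmonics}
Let $\theta_p=e^{-|p|-\sqrt{|p|}}$ for $p\in\mathbb Z$. Then $\theta_p\theta_q\le\theta_{p+q}\exp(-\frac12\sqrt{\min(|p|,|q|)})$, so $\sum_q\theta_{p-q}\theta_q\lesssim\theta_p$. Also $e^{-\sqrt\ell/2}$ is smaller than every power of $\eps$. Assume that
\begin{equation}\label{coef}
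|\om-\ka v_\ka|\le\eps^{1/2},\quad \lam=\ka^2+O(\ell^3),\quad \sigma=\pi\ka+O(\ell^3),\quad |\mu_l|\le\ell^5\theta_l\ \ (|l|\ge4).
\end{equation}
Then $\xi_j\asymp|j|\ka$. For $3\le|j|\le\ell$, $\xi_j$ differs from the phase in \eqref{nonres} by $O(\ell\eps^{1/2})$, so $|\cos\xi_j|\ge\ell^{-2}$. By \eqref{oa} and the Fredholm alternative,
\begin{equation}\label{inv}
\|Z_j^{-1}\|\lesssim\eps\ell^2\qquad(3\le|j|\le\ell).
\end{equation}
We truncate at an odd $J>\ell$, setting $\Phi_j=0$ for $|j|>J$. All estimates below are uniform in $J$.

\begin{lemma}\label{high}
Assume \eqref{coef}. For each $\Phi_1\in\dom(K)$, equations \eqref{harm} with $3\le|j|\le J$ have a unique solution, which depends continuously on $\Phi_1$ and the coefficients. If $\|\Phi_1\|\lesssim1$ and $\|Z_1\Phi_1+\sigma\overline{\Phi_1}\|\lesssim\ell^3$, then
\begin{equation}\label{decay}
\|\Phi_j\|\lesssim\theta_j,\qquad \|\Phi_j\|^2\lesssim\eps^2\ell^4\theta_{2j}\qquad(|j|\ge3).
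\end{equation}
Moreover, for $|j|,|k|\le J$ with $|j|\ne|k|$,
\begin{equation}\label{gram}
G_{jk}=\frac{\mu_{j-k}(G_{kk}-G_{jj})}{\al\om^2(j^2-k^2)}
+\frac{\mu_{j+k}G_{-k,k}-\mu_{-j-k}G_{j,-j}}{\al\om^2(j^2-k^2)}
+O\Big(\frac{\eps^2\chi_{jk}\theta_j\theta_k}{|jk|}\Big),
\end{equation}
where $\chi_{jk}=\ell^3$ if $|j|=1$ or $|k|=1$, and $\chi_{jk}=1$ otherwise.
\end{lemma}
\begin{proof}
The system is linear over $\mathbb R$. Normalize a nonzero solution by
\[
\|\Phi_1\|+\ell^{-3}\|Z_1\Phi_1+\sigma\overline{\Phi_1}\|+\max_{|j|\ge3}\|\Phi_j\|/\theta_j=1 .
\]
It suffices to prove \eqref{decay} and \eqref{gram} under this normalization, and to show that the maximum is at most $1/2$. Indeed, the first two terms then control the third. This gives the stated bounds and uniqueness. Existence and continuity follow from the Fredholm alternative.

Put $g_j=Z_j\Phi_j$. Since $|\mu_l|\lesssim\eps^{-1}\theta_l$ for all $l$, the equations and \eqref{ob} give
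\begin{equation}\label{crude}
\|g_j\|\lesssim\eps^{-1}\theta_j,\qquad \|V\Phi_j\|\lesssim\eps\theta_j/|j|\qquad(|j|\le J).
\end{equation}

\emph{Step 1: harmonics with $3\le|j|\le\ell$.} For $|k|\ne|j|$ we have
\begin{equation}\label{shift}
Z_j\Phi_k=g_k-\al\om^2(j^2-k^2)\Phi_k-\big[\om^2(j^2-k^2)-i\beta\om(j-k)\big]T\Phi_k .
\end{equation}
Apply $Z_j^{-1}$ and divide by $\al\om^2(j^2-k^2)$. By \eqref{inv} and \eqref{crude}, $\|Z_j^{-1}\Phi_k\|\lesssim\eps^2\ell^2\theta_k$. Substitution in \eqref{harm} gives
\[
\|\Phi_j\|\lesssim\eps\ell^2\theta_j+\eps\ell^2|\mu_{2j}|\,\|\Phi_j\|,
\]
so $\|\Phi_j\|\lesssim\eps\ell^2\theta_j$. For $|j|>\ell$ we have $\theta_j^2\le\eps^2\theta_{2j}$. This proves \eqref{decay}. It follows that \eqref{harm} holds for $j=\pm1$ up to an error $O(\ell^3)$.

\emph{Step 2: the Wronskian identity.} By symmetry of $K$,
\begin{align*}
(g_j,\Phi_k)-(\Phi_j,g_k)={}&-\al\om^2(j^2-k^2)G_{jk}-\big[\om^2(j^2-k^2)-i\beta\om(j+k)\big](V\Phi_j,V\Phi_k)\\
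&+\beta U\big[(\Phi_j,V\Phi_k)-(V\Phi_j,\Phi_k)\big].
\end{align*}
Use \eqref{harm}, \eqref{crude} and $|j^2-k^2|\ge|j|+|k|$. For $|j|\ne|k|$ we obtain
\begin{equation}\label{wr}
G_{jk}=\frac{\sum_n\mu_{j-n}G_{nk}-\sum_nG_{jn}\mu_{n-k}}{\al\om^2(j^2-k^2)}+O\Big(\frac{\eps^2\chi_{jk}\theta_j\theta_k}{|jk|}\Big).
\end{equation}
Inserting the trivial bound $|G_{nk}|\lesssim\theta_n\theta_k$ gives $|G_{jk}|\lesssim\eps\theta_j\theta_k/(|j|+|k|)$ for $|j|\ne|k|$. Use this improved bound in \eqref{wr}, for $n\ne\pm k$ in the first sum and $n\ne\pm j$ in the second. These terms contribute $O(\theta_j\theta_k(|j|^{-1}+|k|^{-1}))$ to the numerator and so join the error. The four remaining terms give \eqref{gram}.

\emph{Step 3: harmonics above $\ell$.} Let $\ell<n\le J$. Pair \eqref{harm} with $\Phi_j$, sum over $j\ge n$ and take imaginary parts. The terms with $j,k\ge n$ have a real sum. So \eqref{oc} and \eqref{crude} give
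\begin{equation}\label{flux}
\frac\eps n\|\Phi_n\|^2\lesssim\frac{\eps\theta_n^2}{n^3}+\Big|\im\sum_{j\ge n>k}\mu_{j-k}\overline{G_{jk}}\Big| .
\end{equation}
For $j>\ell$ and $|l|\ge2j-2$ we have $|\mu_l|\le\eps^2/j$. Thus the terms with $|j+k|\le2$ total $O(\eps^2\theta_n^2/n)$. In the other terms we insert \eqref{gram}.

The first fraction in \eqref{gram} contributes $|\mu_{j-k}|^2$ times a real number, so it drops out. When $j-k\ge4$, the second fraction and the error contribute at most
\[
C\eps^2\ell^{10}\sum_{j\ge n}\frac1j\sum_k\theta_{j-k}\big[\theta_{j+k}(\theta_k^2+\theta_j^2)+\theta_j\theta_k\big]\lesssim\frac{\eps^2\ell^{10}\theta_n^2}n,
\]
where we used $\theta_{j+k}\theta_k\le\theta_j$. The only remaining pair is $(j,k)=(n,n-2)$. There $\chi_{jk}=1$ and $|\mu_{j+k}|\le\eps^2/n$, so its contribution is $O(\eps\theta_n^2/n^2)$. Therefore
\[
\|\Phi_n\|^2\lesssim(\ell^{-1}+\eps\ell^{10})\theta_n^2 .
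\]
With Step 1, this makes the maximum at most $1/2$ for large $\ka$.
\end{proof}

\subsection{A fixed point}
Put $s_0=(\al v_\ka^2-1)/4$, which is bounded away from zero. The unknowns are real numbers $\om,s_\pm$, a function $f\in L^2$, and complex numbers $\mu_l$ for $4\le l\le2J$. They range over the closed convex set
\begin{equation}\label{box}
|\om-\ka v_\ka|\le\eps^{1/2},\qquad |s_\pm-s_0|\le\eps\ell^4,\qquad \|f\|\le\ell^3,\qquad |\mu_l|\le\ell^5\theta_l .
\end{equation}
Set $\mu_l=0$ for $l>2J$. Given these unknowns, let $A_\pm=\sqrt{s_\pm}$ and define
\begin{gather*}
\Phi^0=A_-X_-+iA_+X_+,\qquad \varphi=R_-\re f+iR_+\im f,\qquad \Phi_1=\Phi^0+\varphi,\\
d_-=(\re f,X_-)/A_-,\qquad d_+=(\im f,X_+)/A_+,\qquad \lam\pm\sigma=\lam_\pm-d_\pm .
\end{gather*}
By \eqref{res}, $\|\varphi\|\lesssim\eps\ell^3$ and $\|V\varphi\|\lesssim\eps^2\ell^3$. Since $Z_1=H-\lam+\beta(i\om T+UV^*)$, taking real and imaginary parts shows that $Z_1\Phi_1+\sigma\overline{\Phi_1}=f+h$, where
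\begin{equation}\label{hh}
h=d_-\re\varphi+id_+\im\varphi+\beta(i\om T+UV^*)\Phi_1=i\beta\om T\Phi^0+\tO(\eps)=O(1).
\end{equation}
Thus Lemma \ref{high} applies and supplies the other harmonics. Let
\[
\cP=\sum_{0<j\le J}j\,\im(Z_j\Phi_j,\Phi_j),
\]
which is proportional to the mean rate of energy loss. Define new values of the unknowns by
\begin{gather*}
\hat f=-h-\sum_{|k|\ge3}\mu_{1-k}\Phi_k,\qquad \hat\mu_l=\ka^2N_l,\\
\hat s_\pm=s_\pm-\tfrac14\big[N_0-\eps^2(\al\om^2-\lam+b_1)\big]\pm\tfrac12\big[\re N_2-\eps^2\sigma\big].
\end{gather*}
Let $\hat\om$ be the point of the $\om$-interval in \eqref{box} nearest to $\om-\cP$.

We check that \eqref{box} is preserved. By \eqref{decay}, $\|\hat f\|\lesssim\ell^2$. Also
\[
N_0=2(s_-+s_+)+O(\eps\ell^3),\qquad N_2=s_--s_++O(\eps\ell^3),
\]
so $\hat s_\pm=s_0+O(\eps\ell^3)$.

For $\hat\mu_l$, the possible term with $j=-k=l/2$ contributes $O(\ell^4\theta_l)$ by \eqref{decay}. Insert \eqref{gram} in the other terms. We have $G_{1,-1}=s_--s_++O(\eps\ell^3)$, so $|G_{k,-k}|\lesssim\eps\ell^4\theta_{2k}$ for every $k$. The second fraction and the error therefore contribute at most
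\[
C\ell^4\sum_k\theta_{l+2k}\theta_{2k}+C\ell^3\sum_k\theta_{l+k}\theta_k\lesssim\ell^4\theta_l .
\]
In the first fraction, the entries $G_{nn}$ with $|n|\ge3$ contribute $\tO(\eps^2)|\mu_l|$. The entries $G_{11}=G_{-1,-1}=2s_0+o(1)$ contribute at most
\[
\frac{\ka^2G_{11}}{\al\om^2}\Big(\frac2{l(l-2)}+\frac2{l(l+2)}\Big)|\mu_l|\le\frac12\cdot\frac4{l^2-4}|\mu_l|\le\frac16|\mu_l| .
\]
Hence $|\hat\mu_l|\le(\ell^5/6+C\ell^4)\theta_l\le\ell^5\theta_l$.

The map is continuous. For fixed $\ka$ and $J$ it is compact, since $\hat f$ is bounded in $H^1$. Schauder's theorem gives a fixed point. At this point \eqref{harm} holds for $|j|\le J$. All of \eqref{tens} holds as well, except possibly the condition $\im N_2=0$.

\subsection{The energy balance}
At the fixed point, pair \eqref{harm} with $j\Phi_j$, sum over $j$, and symmetrize in $j$ and $k$. Since $\mu_l=\ka^2N_l$ for $l\ge4$, this gives
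\[
2\cP=-\sum_{l>0}l\,\im(\mu_l\overline{N_l})=2\sigma\im N_2 .
\]
It remains to show that $\cP=0$.

\begin{lemma}\label{bal}
At the fixed point, $\cP=\beta A_-A_+\Delta\,\big(F_\ka(\eps\om)-U\big)+\tO(\eps^3)$.
\end{lemma}
\begin{proof}
\emph{Higher harmonics.} For $j\ge5$, \eqref{decay} and \eqref{harm} give $\Phi_j=\tO(\eps)e^{-j}$ and $Z_j\Phi_j=\tO(1)e^{-j}$. So $V\Phi_j=\tO(\eps^2)e^{-j}$ by \eqref{ob}.

For $j=3$, put $c=\sigma/(8\al\om^2)=O(\eps)$ and $\psi=\Phi_3-c\Phi_1$. We have $Z_3\Phi_3=-\sigma\Phi_1+\tO(1)$, while \eqref{shift} gives $Z_3\Phi_1=-8\al\om^2\Phi_1+O(\ka)$. Using \eqref{ob} again,
\begin{equation}\label{psi}
\psi=\tO(\eps),\qquad Z_3\psi=\tO(1),\qquad V\psi=\tO(\eps^2).
\end{equation}
Thus $V\Phi_3=\tO(\eps^2)$. By \eqref{imag},
\begin{equation}\label{P1}
\cP=\beta\om\|V\Phi_1\|^2+\beta U\im(\Phi_1,V\Phi_1)+\tO(\eps^3).
\end{equation}

\emph{The correction $\varphi$.} From $f=\hat f$ and \eqref{hh},
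\[
f=-i\beta\om T\Phi^0-\sigma c\,\Phi^0-\sigma\psi+\tO(\eps).
\]
The second term contributes nothing to $\varphi$, because $R_\pm X_\pm=0$. By \eqref{psi}, $(H-\lam_\pm)\psi=8\al\om^2\psi+\tO(1)$. Hence $\sigma\psi=c(H-\lam_\pm)\psi+\tO(\eps)$. Now $R_\pm(H-\lam_\pm)$ is the projection onto $X_\pm^\perp$. So \eqref{asy}, \eqref{res} and \eqref{psi} give $\varphi=\varphi_-+i\varphi_++r$, where
\[
\varphi_-=\beta\om A_+R_-TX_+,\qquad \varphi_+=-\beta\om A_-R_+TX_-,\qquad r=\tO(\eps^2),\qquad Vr=\tO(\eps^3).
\]
The bound for $R_\pm V^*$ gives $\varphi_\pm=O(\eps^2)$. Since $\om(TX_+,X_-)=O(\eps)$, we also have
\[
(H-\lam_-)\varphi_-=\beta\om A_+TX_++O(\eps),\qquad (H-\lam_+)\varphi_+=-\beta\om A_-TX_-+O(\eps).
\]
Pair the first equation with $\varphi_+$ and the second with $\varphi_-$, and subtract:
\[
\beta\om\re\big(V\Phi^0,V(\varphi_-+i\varphi_+)\big)=(\lam_+-\lam_-)(\varphi_-,\varphi_+)+O(\eps^3)=O(\eps^3).
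\]
It follows that $\om\|V\Phi_1\|^2=\om\|V\Phi^0\|^2+\tO(\eps^3)$. Because $\varphi=\tO(\eps^2)$, and $V\Phi^0$ and $V^*\Phi^0$ are $O(\eps)$,
\[
\im(\Phi_1,V\Phi_1)=\im(\Phi^0,V\Phi^0)+\tO(\eps^3)=-A_-A_+\Delta+\tO(\eps^3).
\]

\emph{The leading term.} Put $q_\pm=\|VX_\pm\|^2$. By \eqref{asy} and \eqref{box},
\[
\|V\Phi^0\|^2-A_-A_+(q_-+q_+)=(A_--A_+)(A_-q_--A_+q_+)=\tO(\eps^4).
\]
Substitution in \eqref{P1} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Suppose that the fixed point has $\om=\ka v_\ka\pm\eps^{1/2}$. Since $F_\ka'\gtrsim1$ and $\Delta\asymp\eps$, Lemma \ref{bal} gives $\pm\cP\gtrsim\eps^{5/2}$. Then $\hat\om\ne\om$, a contradiction. So $\om$ is an interior point of its interval, and $\hat\om=\om$ forces $\cP=0$. The truncated system is solved.

Keep $\ka$ fixed and let $J\to\infty$. By \eqref{decay} and \eqref{harm}, $\|\Phi_j\|_{H^2}\le C_\ka j^2\theta_j$. A diagonal subsequence converges to a solution of \eqref{harm}--\eqref{tens} with the same bounds. Then $w=\ka Vu$ is a real periodic weak solution, smooth in time with values in $H^2_*$. It is nonstationary because $\|\Phi_1\|^2=2s_0+o(1)$. Finally, uniformly in $t$,
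\[
\|w_x(t)\|^2=m(t)+b_1=(\al v_\ka^2-1)\ka^2+O(\ka).
\]
Since $v_\ka\to F^{-1}(U)>\al^{-1/2}$, this tends to infinity along the values of $\ka$ satisfying \eqref{nonres}.
\end{proof}

\section{Appendix: Standard facts}
\paragraph{Young's integral \cite{Y}.}
Let $I$ have length at most $1$. If $f\in C^\gamma(I)$, $g\in C^{\gamma'}(I)$ and $\gamma+\gamma'>1$, then the Riemann--Stieltjes integral exists and
\begin{equation}\label{young}
\Big|\int_If\,dg\Big|\le C_{\gamma,\gamma'}|f|_\gamma|g|_{\gamma'} .
\end{equation}

\paragraph{Attractors \cite[Chapter 7]{CL}.}
A set is \emph{absorbing} if it contains $\cS(t)Y$ for every bounded $Y$ and all large $t$. A \emph{compact global attractor} is a compact set $\mathbf A$ with $\cS(t)\mathbf A=\mathbf A$ that attracts bounded sets in the Hausdorff semidistance. The system is \emph{asymptotically compact} if $\{\cS(t_n)y_n\}$ is precompact whenever $(y_n)$ is bounded and $t_n\to\infty$. A continuous, asymptotically compact semigroup with a bounded absorbing set has a compact global attractor, which is the union of all bounded full trajectories. The \emph{fractal dimension} of $\mathbf A$ is $\limsup_{r\to0}\log N(r)/\log(1/r)$, where $N(r)$ is the least number of sets of diameter at most $r$ that cover $\mathbf A$.

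\end{document}
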